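\documentclass[10pt,twocolumn,final]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\mU}{\mathcal{U}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\uvec}{\mathbf{u}}
\newcommand{\vvec}{\mathbf{v}}
\newcommand{\Rone}{R_{x1}}
\newcommand{\Rtwo}{R_{x2}}
\newcommand{\Perr}{P_e^{(n)}}
\newcommand{\eps}{\epsilon}
\newcommand{\tend}{\hfill$\blacksquare$}

\title{A Short Proof of the Capacity Theorem for Degraded Broadcast
Channels with Cooperating Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the physically degraded broadcast channel whose receivers may
confer over noiseless links before they decode. Its capacity region was
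determined by Dabora and Servetto. We first derive this region by a short,
self-contained argument. The only coding result used is Shannon's
single-user random coding theorem, applied three times to two independent
codebooks. Then, we settle the size of the auxiliary alphabet. The published
bound $\min\{||\mX||,||\mY_1||\}$ is valid when time-sharing is done inside
the rate constraints. When the convex hull is taken afterwards, as in the
published statement, one more letter is sufficient and, for some channels,
necessary.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
A receiver with a good channel can assist a receiver with a poor one by
passing on part of what it has decoded. The basic capacity result for this
situation is the theorem of Dabora and Servetto \cite[theorem 1]{DS} on the
physically degraded broadcast channel (BC) with a conference link. It is the
starting point of much of the later work on receiver cooperation, so it is
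useful to know how little is needed to prove it.

\subsection{The Degraded Broadcast Channel}
The study of the BC began with Cover \cite{Cover}. For degraded channels
without cooperation, Bergmans \cite{Bergmans} proved achievability and
Gallager \cite{Gallager} proved the converse. Bergmans draws a separate
satellite codebook around each cloud center. Cover's version of superposition
instead combines two independent codebooks symbol by symbol, and the two
versions are compared in \cite{WSBK}. Xie, Courtade and Wesel
\cite[appendix A]{XCW} show that, by functional representation, independent
codebooks attain the whole non-cooperative region.

\subsection{Cooperation Between the Receivers}
The achievability proof in \cite{DS} places a superposition code on top of
the block-Markov relay code of Cover and El Gamal \cite{CEG}, and invokes the
coding theorem for the relay channel. Liang and Veeravalli \cite{LV}
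independently obtained the region for a noisy relay link. Extensions cover
channel states \cite{DPS}, unreliable links \cite{HS}, \cite{IS}, and two-way
conferences \cite{FY}.

The simplest proof known to us is obtained by specializing \cite{HS} or
\cite{IS}; the scheme is also described in \cite{LSW}. There, the strong
receiver forwards a bin index and the relay theorem is no longer needed. That
proof still uses conditionally generated codebooks, with a joint-typicality
analysis of the layered code.

\subsection{Main Contributions and Organization}
This note makes two contributions.
\begin{itemize}
\item We reduce achievability to the single-user coding theorem. Each of the
  three rate constraints becomes one instance of that theorem, so the layered
  code needs no error analysis of its own. There are no conditional
  codebooks, typical sets, packing lemmas, random bins or multiple blocks.
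  The two devices behind the reduction are known: independent codebooks
  \cite{Cover}, \cite{XCW}, and forwarding a fixed part of the message
  \cite{IS}. The point here is that together they leave nothing multi-user to
  prove. The converse is Gallager's argument, arranged so that one entropy
  estimate gives all three constraints.
\item We prove the cardinality bound, for which \cite{DS} refers to the
  non-cooperative case. Here we must depart from the published statement,
  because, read literally, its bound is too small by one. We give a
  counterexample, prove the sharp bound, and prove that the published bound
  holds for the time-sharing form of the region. The rate expressions of
  \cite{DS} are unaffected.
\end{itemize}

Section~\ref{sec:defs} fixes the model. Section~\ref{sec:cap} states and
proves the theorem and then presents the counterexample, and
section~\ref{sec:concl} concludes. The appendix proves the single-user
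theorem, so that only the basic properties of entropy and Fano's inequality
are assumed. The bounds of \cite{DS} for non-degraded channels are not
treated.

\section{Definitions and Notations}
\label{sec:defs}
All alphabets are finite and logarithms are binary. We write $||\mathcal{A}||$
for the size of a set, $a^+$ for $\max\{a,0\}$, and $Y_j^t$ for
$(Y_{j,1},\dots,Y_{j,t})$. The receivers $\Rone$ and $\Rtwo$ observe $Y_1^n$
and $Y_2^n$ respectively.

\begin{definition}
A BC is \emph{physically degraded} if $p(y_1,y_2|x)=p(y_1|x)p(y_2|y_1)$. It is
used memorylessly and without feedback.
\end{definition}

\begin{definition}
A \emph{code} of length $n$ maps three independent messages $W_i$, uniform on
sets $\mW_i$, $i=0,1,2$, to an input $X^n$. After reception the receivers
confer for finitely many rounds. Each conference message is a function of its
sender's channel output and of the messages the sender has received so far.
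The collection $W_{12}$ of messages sent by $\Rone$ takes at most
$2^{nC_{12}}$ values, and the collection sent by $\Rtwo$ takes at most
$2^{nC_{21}}$. Receiver $j$ then estimates $(W_0,W_j)$ from $Y_j^n$ and the
messages it has received. The probability that some estimate is wrong is
denoted by $\Perr$.
\end{definition}

This includes the conferences of \cite{DS}, which have one message in each
direction. Our code uses a single message, from $\Rone$ to $\Rtwo$.

\begin{definition}
A nonnegative triplet $(R_0,R_1,R_2)$ is \emph{achievable} if some sequence of
codes has $\Perr\to0$ and $\liminf\frac1n\log||\mW_i||\ge R_i$ for each $i$.
The \emph{capacity region} is the closed convex hull of the achievable
triplets.
\end{definition}

Throughout, $M=(W_0,W_2)$ and $d=\min\{||\mX||,||\mY_1||\}$.

\section{Capacity Region for the Physically Degraded Channel}
\label{sec:cap}
Given a distribution $p(u)p(x|u)p(y_1,y_2|x)$, let $\mR(U)$ be the set of
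nonnegative triplets with
\begin{align}
R_1 &\le I(X;Y_1|U), \label{eq:R1}\\
R_0+R_2 &\le \min\{I(U;Y_1),\,I(U;Y_2)+C_{12}\}. \label{eq:R2}
\end{align}

\begin{theorem}
\label{thm:main}
\it For all $C_{12},C_{21}\ge0$, the capacity region of the physically
degraded BC is the convex hull of the sets $\mR(U)$ with $||\mU||\le d+1$.

The same holds with $||\mU||\le d$ if the three mutual informations in
\eqref{eq:R1} and \eqref{eq:R2} are conditioned on a finite time-sharing
variable $Q$, under $p(q)p(u,x|q)p(y_1,y_2|x)$.
\end{theorem}

We prove the two directions for arbitrary finite $\mU$, and reduce the
alphabet afterwards.

\subsection{Achievability Proof}
\label{sec:ach}

\subsubsection{Overview of Coding Strategy}
We encode $M$ and $W_1$ with two unrelated single-user codes. The letters of
the second code are functions, and the channel input is obtained by applying
them to the letters of the first. Receiver $\Rone$ decodes both codes and
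tells $\Rtwo$ the leading bits of $M$. We need only the following form of
Shannon's theorem, which is proved in the appendix.

\begin{lemma}[Shannon \cite{Shannon}]
\label{lem:shannon}
\it Fix $p(a)p(b|a)$ and $\eps>0$. Draw $2^k$ words of length $n$ with i.i.d.\
letters from $p(a)$, send a given one of them over the memoryless channel
$p(b|a)$, and decode by maximum likelihood. If
\[
k\le\big(n(I(A;B)-\eps)+1\big)^+,
\]
then the probability of error, averaged over the codebook, is bounded by a
quantity that depends neither on $k$ nor on the message and tends to $0$ as
$n\to\infty$.
\end{lemma}

\subsubsection{Details of Coding Strategy}
Fix $p(u,x)$, a triplet in $\mR(U)$, and $\eps>0$. Let $V:\mU\to\mX$ be a
random function, independent of $U$, whose values $V(u)$ are drawn
independently from $p(x|u)$. Then $X=V(U)$ has the prescribed joint law with
$U$. Since $V$ is independent of $U$, and $Y_1$ depends on $(U,V)$ only
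through $X$,
\begin{align}
I(V;U,Y_1)&=H(Y_1|U)-H(Y_1|X)\nonumber\\
          &=I(X;Y_1|U). \label{eq:V}
\end{align}

\paragraph{Code Generation}
Let $W_i$ be a string of $k_i=\lfloor n(R_i-\eps)^+\rfloor$ bits. Then $M$ is
a string of $k=k_0+k_2\le n(R_0+R_2-\eps)^+$ bits. Draw $2^k$ words $\uvec(m)$
with i.i.d.\ letters from $p(u)$. Independently, draw $2^{k_1}$ words
$\vvec(w_1)$ with i.i.d.\ letters from $p(v)$.

\paragraph{Encoding Procedure}
To send $(m,w_1)$, apply the $t$'th letter of $\vvec(w_1)$ to the $t$'th
letter of $\uvec(m)$ and transmit the result, for $t=1,\dots,n$.

\paragraph{Decoding Procedure}
Each step uses maximum likelihood for the indicated channel.
\begin{enumerate}
\item $\Rone$ decodes $\hat m$ from $Y_1^n$, using $p(y_1|u)$. It sends the
  first $c=\min\{k,\lfloor nC_{12}\rfloor\}$ bits of $\hat m$ to $\Rtwo$.
\item $\Rone$ decodes $w_1$ from $(\uvec(\hat m),Y_1^n)$, using $p(u,y_1|v)$.
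\item $\Rtwo$ decodes $m$ from $Y_2^n$, using $p(y_2|u)$. It considers only
  the $2^{k-c}$ messages that begin with the bits it received.
\end{enumerate}

\subsubsection{Analysis of the Probability of Error}
Fix $(m,w_1)$. If the scheme fails, then either step 1 fails, or one of steps
2 and 3 fails when run with the true $m$ in place of $\hat m$. The letters of
$(\uvec(m),\vvec(w_1),Y_1^n,Y_2^n)$ are i.i.d.\ copies of $(U,V,Y_1,Y_2)$, and
all other codewords are independent of them. Each of the three failures is
therefore exactly the error event of lemma~\ref{lem:shannon}, with the
following data:
\[
\begin{array}{c|c|c|l}
\text{step} & A & B & \text{number of message bits}\\ \hline
1 & U & Y_1     & k\le n(I(U;Y_1)-\eps)^+\\
2 & V & (U,Y_1) & k_1\le n(I(V;U,Y_1)-\eps)^+\\
3 & U & Y_2     & k-c\le (n(I(U;Y_2)-\eps)+1)^+
\end{array}
\]
Rows 1 and 3 follow from \eqref{eq:R2}, and row 2 from \eqref{eq:R1} and
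\eqref{eq:V}. Hence the average of $\Perr$ over the codebooks tends to $0$, and
for each $n$ some pair of codebooks does at least as well as the average.
Letting $\eps\to0$ shows that $\mR(U)$ lies in the capacity region.

\subsection{Converse Proof}
\label{sec:conv}
Consider any code, and let $T$ be uniform on $\{1,\dots,n\}$ and independent
of everything else. Following \cite{Gallager}, set
\[
U=(M,T,Y_1^{T-1}),\qquad X=X_T,\qquad Y_j=Y_{j,T}.
\]
By memorylessness these variables have a law of the form
$p(u,x)p(y_1,y_2|x)$. For $j=1,2$,
\begin{align*}
H(Y_j^n|M)&=\sum_t H(Y_{j,t}|M,Y_j^{t-1})\\
 &\ge\sum_t H(Y_{j,t}|M,Y_1^{t-1},Y_2^{t-1})\\
 &\stackrel{(a)}{=}\sum_t H(Y_{j,t}|M,Y_1^{t-1})=nH(Y_j|U),
\end{align*}
where (a) holds because $Y_2^{t-1}$ is generated from $Y_1^{t-1}$ by
independent noise. For $j=1$ the first and last sums coincide, so equality
holds. We also have $H(Y_j^n)\le nH(Y_j)$ and $H(Y_1^n|M,W_1)=nH(Y_1|X)$.
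Subtracting,
\begin{align}
I(W_1;Y_1^n|M)&=nI(X;Y_1|U), \label{eq:sl1}\\
I(M;Y_j^n)&\le nI(U;Y_j),\qquad j=1,2. \label{eq:sl2}
\end{align}

All conference messages are functions of $(Y_1^n,Y_2^n)$, and
$(M,W_1)-Y_1^n-Y_2^n$ is a Markov chain. Fano's inequality thus gives
\begin{align*}
&(1-\Perr)\log||\mW_1||-1\\
&\qquad\le I(W_1;Y_1^n,Y_2^n|M)=I(W_1;Y_1^n|M),\\
&(1-\Perr)\log||\mW_0\times\mW_2||-1\le I(M;Y_2^n,W_{12})\\
&\qquad\le\min\{I(M;Y_1^n),\,I(M;Y_2^n)+nC_{12}\}.
\end{align*}
Substitute \eqref{eq:sl1} and \eqref{eq:sl2}, and divide by $n$. If
$(R_0,R_1,R_2)$ is achievable and $\eps>0$, it follows that for large $n$ the
triplet with entries $(R_i-\eps)^+$ belongs to $\mR(U)$. So every achievable
triplet lies in the closure of the union of the sets $\mR(U)$.

\subsection{Proof of the Cardinality Bounds}
\label{sec:card}
We use the usual Carath\'eodory-type argument (see \cite{Gallager} and
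\cite[appendix C]{EK}), with one extra equation to handle the minimum.

Suppose that more than $d+1$ letters $u$ have positive probability, and
discard the others. The distributions $p(y_1|u)$ lie in the row space of the
matrix $p(y_1|x)$, which has dimension at most $d$. Hence there is a nonzero
real vector $\delta$ with
\begin{gather}
\sum_u\delta(u)\,p(y_1|u)=0\quad\text{for all }y_1, \label{eq:d1}\\
\sum_u\delta(u)\big[H(Y_1|U=u)-H(Y_2|U=u)\big]=0. \label{eq:d2}
\end{gather}
Summing \eqref{eq:d1} over $y_1$ gives $\sum_u\delta(u)=0$. So
$p(u)+s\delta(u)$ is a distribution for $s$ in a compact interval around $0$,
and at each endpoint some letter disappears.

Keep $p(x|u)$ fixed and vary $s$. By \eqref{eq:d1} the law of $Y_1$ does not
change, and by degradedness neither does that of $Y_2$. The three mutual
informations are therefore affine in $s$. By \eqref{eq:d2} the difference
$I(U;Y_1)-I(U;Y_2)$ is constant, so the minimum in \eqref{eq:R2} is affine as
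well. Thus $\mR(U)$ lies in the convex hull of the two endpoint regions, each
of which uses fewer letters.

Repeating this step, every $\mR(U)$ lies in the convex hull of the regions with
$||\mU||\le d+1$. This hull is compact, since mutual information is continuous
on the compact set of distributions $p(u,x)$ with $d+1$ letters. Together with
sections \ref{sec:ach} and \ref{sec:conv}, this proves the first statement.

For the second statement, omit \eqref{eq:d2}. The step now applies whenever
there are more than $d$ letters. It expresses the vector of the three mutual
informations as an average of such vectors with $||\mU||\le d$, which is what
conditioning on $Q$ does. Conversely, $I(U;Y_j|Q)\le I(Q,U;Y_j)$, so each
conditioned region lies in $\mR((Q,U))$. The two families of regions
therefore have the same union over all finite auxiliaries, and
theorem~\ref{thm:main} is proved. \tend

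\subsection{Discussion}
The statement in \cite[theorem 1]{DS} is the first statement of
theorem~\ref{thm:main} with $d$ in place of $d+1$. The difference arises
because averaging does not commute with the minimum in \eqref{eq:R2}. The next
example shows that the extra letter cannot be removed.

Let $X=(Z_1,Z_2)$ consist of two bits, and put $Z_3=Z_1\oplus Z_2$. Let
\[
Y_1=X,\qquad Y_2=(J,Z_J),\qquad C_{12}=\tfrac12,
\]
where $J$ is uniform on $\{1,2,3\}$ and independent of the input. This channel
is physically degraded, and $d=4$.

\begin{proposition}
\it For this channel the triplet $(0,1,1)$ is in the capacity region, but not
in the closed convex hull of the sets $\mR(U)$ with $||\mU||\le4$.
\end{proposition}

\begin{IEEEproof}
Let $X$ be uniform, and let $U$ be $X$ erased with probability $1/2$. Then
$I(X;Y_1|U)=I(U;Y_1)=1$ and $I(U;Y_2)=1/2$. So $(0,1,1)\in\mR(U)$.

Now take any $p(u,x)$, and write $h=H(X|U)=I(X;Y_1|U)$. Then
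$I(U;Y_1)=H(X)-h\le2-h$. Any two of the $Z_j$ determine $X$, so
\begin{equation}
\label{eq:pair}
H(Z_i|U)+H(Z_j|U)\ge h,\qquad i\ne j.
\end{equation}
Averaging over the three pairs gives
\begin{equation}
\label{eq:ex}
I(U;Y_2)=\frac13\sum_{j}I(U;Z_j)\le1-\frac h2 .
\end{equation}
Consequently every point of every $\mR(U)$ satisfies
\begin{gather*}
R_0\ge0,\qquad R_1+(R_0+R_2)\le2,\\
R_1+2(R_0+R_2)\le3.
\end{gather*}
The only point at which all three are tight is $(0,1,1)$. If it lies in the
convex hull of the regions with $||\mU||\le4$, which is compact, it must
therefore lie in one of those regions.

Suppose then that $(0,1,1)\in\mR(U)$. The conditions $h\ge1$ and $H(X)-h\ge1$
force $h=1$ and $X$ uniform. The condition $I(U;Y_2)\ge1/2$ then forces
equality in \eqref{eq:ex}, and hence in \eqref{eq:pair}. So the $Z_j$ are
pairwise independent given each letter $u$ of positive probability.

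Put $\beta_j=E[(-1)^{Z_j}|U=u]$. Each $Z_j$ is the modulo-2 sum of the other
two, so each $\beta_j$ is the product of the other two. Hence either all
$\beta_j$ are $0$ or all are $\pm1$. In the first case $X$ is uniform given
$u$, and in the second case $u$ determines $X$.

Since $h=1$, the letters of the first kind have total probability $1/2$. They
contribute only $1/8$ to the probability $1/4$ of each input, so each of the
four inputs needs its own letter of the second kind. Thus $||\mU||\ge5$.
\end{IEEEproof}

\section{Conclusions}
\label{sec:concl}
We have derived the Dabora--Servetto region from three applications of the
single-user coding theorem, one entropy estimate, and one linear dependence.
The proof includes the common message, and its converse allows any number of
conference rounds in both directions. The auxiliary alphabet needs at most
$\min\{||\mX||,||\mY_1||\}+1$ letters, and this cannot be improved in general.
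One letter fewer suffices when time-sharing precedes the minimum.

\appendices
\section{Background Results}
We prove lemma~\ref{lem:shannon} by the threshold argument of \cite{Shannon}.
For $k=0$ there is nothing to prove, so assume $k\ge1$. Write $I=I(A;B)$, let
$B^n$ be the channel output, and set
\[
\Lambda(a^n)=\prod_{t=1}^n\frac{p(B_t|a_t)}{p(B_t)},\qquad
\tau=2^{n(I-\eps/2)}.
\]
The decoder maximizes $\Lambda$ over the codebook.

For the transmitted word, $\log\Lambda$ is a sum of $n$ i.i.d.\ terms with mean
$I$. By the weak law of large numbers, $\Pr(\Lambda\le\tau)\to0$.

Any other word is independent of $B^n$. For such a word $E\Lambda=1$, and
Markov's inequality gives $\Pr(\Lambda>\tau)\le1/\tau$. There are fewer than
$2^{n(I-\eps)+1}$ such words, so the probability that one of them has
$\Lambda>\tau$ is at most $2^{1-n\eps/2}$.

Outside these two events the transmitted word is the unique maximizer. \tend

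\end{document}
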